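\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbf F}
\newcommand{\Red}[1]{\mathscr F_{<#1}}
\newcommand{\Reach}{\textsf{Reachability}}
\newcommand{\Term}{\textsf{Termination}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\gap}[1]{\langle\Box^{#1}\rangle}
\newcommand{\fin}{{\dashv}}
\begin{document}

\title{Complete Problems at Every Multiply-Recursive Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every fast-growing complexity class $\F_\alpha$ with
$\omega\le\alpha<\omega^\omega$ has a complete problem among the
reachability and termination problems of lossy channel systems. This
follows from an exact classification of both problems by the number of
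channels and the sizes of their alphabets. With $c$ channels over
$k+1\ge2$ letters, reachability is complete for the class
$\F^c_{\omega^k}$ of $c$-fold iterates, whereas termination is complete
for the strictly larger class $\F_{\omega^k\cdot c+1}$.

\smallskip\noindent\textsc{Key Words.} Fast-growing complexity, lossy
channel system, well-quasi-order
\end{abstract}
\maketitle

\section{Introduction}

\emph{Fast-growing complexity classes} are the usual scale for decision
problems with no elementary algorithm. Schmitz~\cite{S16} defined one
class $\F_\alpha$ for each ordinal $\alpha$ and showed the definition to
be robust. He also proved that the hierarchy is strict, even when refined
by classes $\F_\alpha^m$ that allow $m$ nested applications of the
function $F_\alpha$ \cite[Theorem~5.3]{S16}:
\begin{equation}\label{eq-strict}
 \F_\delta^m\subsetneq\F_\delta^{m+1}\subsetneq\F_\alpha
 \qquad\text{for all $m\ge1$ and $2\le\delta<\alpha$.}
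\end{equation}

The languages that witness~\eqref{eq-strict} come from diagonalisation.
Natural complete problems are given in~\cite{S16} for five levels only,
namely $3$, $\omega$, $\omega^\omega$, $\omega^{\omega^\omega}$ and
$\varepsilon_0$. That paper ends by asking for problems at the levels in
between, and suggests parametric versions of lossy counter machines and
of lossy channel systems (LCS) as candidates.

\subsubsection*{Intermediate Levels}
Several answers have appeared since. Lazi\'c and Schmitz~\cite{LS16}
found an $\F_{\omega\cdot2}$-complete problem in $\nu$-Petri nets.
Schmitz~\cite{S19} covered the finite levels with lossy counter machines.
Balasubramanian and Schmidt~\cite{BS26} covered the towers
$\omega,\omega^\omega,\omega^{\omega^\omega},\dots$ with nested reset
counter systems. We know of no level strictly between $\omega$ and
$\omega^\omega$, other than $\omega\cdot2$, for which a natural complete
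problem has been given, and of no such problem for any $\F_\alpha^m$ with
$\alpha\ge\omega$ and $m\ge2$.

For LCS, reachability and termination are both
$\F_{\omega^\omega}$-complete when the alphabet is part of the
input~\cite{CS08}. The closest earlier work on fixed alphabets is by
Karandikar and Schmitz~\cite{KS13}. For one channel over $k+1\ge4$
letters, they show that reachability is $\F_{\omega^{k-1}}$-hard, against
an upper bound of $\F_{\omega^k+1}$ that comes from Schmitz and
Schnoebelen's analysis of Higman's Lemma~\cite{SS11}. With $c$ channels
the same analysis gives $\F_{\omega^k\cdot c+1}$ for both problems.

\subsubsection*{Our Contribution}
We close these gaps. An \emph{architecture} is a list
$k_1\ge\dots\ge k_c\ge0$, and describes the LCS with $c$ channels, the
$i$th of which has $k_i+1$ letters. We associate with it the ordinal
$\beta=\omega^{k_1}+\dots+\omega^{k_c}$.

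\begin{theorem}\label{th-main}
Fix an architecture with $k_1\ge1$, and let $m$ be the number of
channels with $k_1+1$ letters. Then
\begin{enumerate}
\item[(i)] \Reach\ is $\F^m_{\omega^{k_1}}$-complete, and
\item[(ii)] \Term\ is $\F_{\beta+1}$-complete.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th-many}
Fix $k\ge0$.
\begin{enumerate}
\item[(i)] If $k\ge1$, then \Reach\ with arbitrarily many channels over
$k+1$ letters is $\F_{\omega^k+1}$-complete.
\item[(ii)] Fix an architecture in which every $k_i$ exceeds $k$; it may
be empty if $k\ge1$. With these channels and arbitrarily many further
channels over $k+1$ letters, \Term\ is
$\F_{\beta+\omega^{k+1}}$-complete.
\end{enumerate}
\end{theorem}

In consequence, \emph{every} $\F_\alpha$ with
$\omega\le\alpha<\omega^\omega$ has a complete problem of this kind, and
so does every $\F^m_{\omega^k}$ with $k,m\ge1$. The separations
\eqref{eq-strict} between these classes are thus witnessed by standard
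verification problems. We also obtain the exact complexity of the rational
embedding problem over a fixed alphabet, left open in~\cite{KS13}.

The upper bounds for \Term\ are essentially those of~\cite{SS11}. The
upper bounds for \Reach\ (Section~\ref{sec-up}) and all the lower bounds
(Sections~\ref{sec-reach} and~\ref{sec-term}) are new.
Section~\ref{sec-cat} lists the consequences. Two lemmas on subrecursive
functions, both variants of known results, are proven in
Appendix~\ref{app}.

\section{Classes, Channels, and Codes}

\subsection{Fast-Growing Complexity Classes}
Ordinals are below $\varepsilon_0$ and written in Cantor normal form. We
write $\oplus$ for natural sum and $\|\alpha\|$ for the largest
coefficient occurring hereditarily in $\alpha$. Limits have the
fundamental sequences
$(\gamma+\omega^{\delta+1})(x)=\gamma+\omega^\delta\cdot(x+1)$ and
$(\gamma+\omega^\lambda)(x)=\gamma+\omega^{\lambda(x)}$. The fast-growing
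and Hardy functions are
\begin{align*}
F_0(x)&=x+1,& F_{\alpha+1}(x)&=F_\alpha^{x+1}(x),&
F_\lambda(x)&=F_{\lambda(x)}(x),\\
H^0(x)&=x,& H^{\alpha+1}(x)&=H^\alpha(x+1),&
H^\lambda(x)&=H^{\lambda(x)}(x).
\end{align*}
For $\alpha\ge3$, let $\Red\alpha$ be the class of functions computable
in time $O(F_\delta^m(n))$ for some $\delta<\alpha$ and some $m$. Set
\[
 \F_\alpha^m=\bigcup_{p\in\Red\alpha}
 \textsc{DTime}\big(F_\alpha^m(p(n))\big),\qquad \F_\alpha=\F^1_\alpha .
\]
Hardness for these classes is under many-one reductions in $\Red\alpha$.
For $\alpha\ge\omega$ these include all primitive-recursive functions.

\subsubsection{Main Properties}
We use the following facts from~\cite{S16} (Section~2.2, Lemma~4.6,
Theorem~5.1, and Sections~A.1 and~A.2).
\begin{enumerate}
\item[(a)] $F_\alpha$ is strictly increasing and $F_\alpha(x)>x$. If
$e_t\ge\dots\ge e_1$, then
$H^{\omega^{e_t}+\dots+\omega^{e_1}}=F_{e_t}\circ\dots\circ F_{e_1}$.
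\item[(b)] If $a\le b$ and $x\ge\max(1,\|a\|)$, then $F_a(x)\le F_b(x)$.
\item[(c)] $\Red\alpha$ is closed under composition. Each $f$ in it is
bounded by a monotone member, is eventually bounded by $F_\alpha$, and
satisfies $f\circ F_\alpha\le F_\alpha\circ g$ for some $g\in\Red\alpha$.
\item[(d)] $F_\alpha(n)$ is computable in time elementary in its value.
\end{enumerate}
By (c) and (d), a search through objects of size elementary in
$F^m_\alpha(p(n))$, with $p\in\Red\alpha$, stays within $\F^m_\alpha$.
These classes are closed under complement.

Minsky machines simulate Turing machines with exponential
overhead~\cite{FMR68}, which (c) absorbs. This gives the starting point of
our reductions.

\begin{lemma}\label{lem-source}
Let $\alpha\ge\omega$ and $L\in\F^m_\alpha$. From an input $z$ one can
compute in $\Red\alpha$ a Minsky machine $M$, started with empty counters,
and a number $N$ above any prescribed constant, with the following
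property. If $z\in L$, then $M$ accepts within $F_\alpha^m(N)/2$ steps. If
$z\notin L$, then $M$ does not accept.
\end{lemma}

\subsection{Lossy Channel Systems}
Let $\Sigma_k=\{0,\dots,k\}$, and write $\sub$ for the (scattered) subword
ordering. An LCS~\cite{AJ96} has a finite set $Q$ of states and finitely
many transitions. A transition is internal, or appends a letter of
$\Sigma_{k_i}$ to channel $i$, or reads one from its front. There are no
emptiness tests. Configurations $(q,w_1,\dots,w_c)$ are ordered by
equality of states and by $\sub$ on each channel. A step consists of a
transition, with arbitrary losses of letters before and after it. Runs
start in a state $q_0$ with empty channels.

\smallskip\noindent\Reach
\begin{description}
\item[instance] An LCS and a state $q_f$.
\item[question] Does some run reach $q_f$?
\end{description}
\noindent\Term
\begin{description}
\item[instance] An LCS.
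\item[question] Is every run finite?
\end{description}
Asking for a target configuration makes no difference, since its contents
can be read off by additional transitions.

\subsection{Codes for Ordinals}
We use the encoding of Chambart and Schnoebelen~\cite{CS08} in the form
given in~\cite{KS13}. For $u\in\Sigma_k^*$, let $e(u)<\omega^k$ be the
ordinal sum, from left to right, of $\omega^{j-1}$ over the nonzero
letters $j$ of $u$. For $w\in\Sigma_k^*$ let
\[
 \pi(w)=\bigoplus_{w=u0v}\omega^{e(u)}<\omega^{\omega^k},
\]
with one term for each occurrence of $0$. Call $w$ \emph{pure} if it is
empty or ends with $0$, and has no factor $jj'$ with $0<j<j'$.

\begin{lemma}\label{lem-code}
\begin{enumerate}
\item[(i)] $\pi(0v)=\pi(v)+1$, and $w'\sub w$ implies $\pi(w')\le\pi(w)$.
\item[(ii)] Let $w=uj0v$ with $j\ge1$, and let $a\ge0$. Put
$w'=u0^a1v$ if $j=1$, and $w'=u(j-1)^a0jv$ otherwise. Then
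$\pi(w')<\pi(w)$.
\item[(iii)] If moreover $w$ is pure, $u$ has no $0$, and $a=x+1$, then
$\pi(w')=\pi(w)(x)$. If $w'$ is impure, deleting the $j$ in front of $v$
makes it pure and leaves $\pi(w')$ unchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) holds because ordinal sums are monotone. In (ii), the zeros of
$u$ and $v$ contribute the same terms to both sides, as
$\omega^{j-2}\cdot a+\omega^{j-1}=\omega^{j-1}$ for $j\ge2$. The remaining
term $\omega^{e(u)+\omega^{j-1}}$ is replaced by $\omega^{e(u)}\cdot a$ if
$j=1$, and by $\omega^{e(u)+\omega^{j-2}\cdot a}$ otherwise. In (iii),
that term is the last one of $\pi(w)$, and $\omega^{j-1}$ absorbs no term
of $e(u)$. The replacement is therefore the one prescribed by the
fundamental sequence. Finally, $w'$ is impure only if $v$ is empty or
begins with a letter above $j$, and then $j$ contributes nothing.
\end{proof}

Write $w[x]$ for the pure word obtained in (iii). A \emph{Hardy step} maps
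$(0v,x)$ to $(v,x+1)$, and maps $(w,x)$ to $(w[x],x)$ for any other
nonempty pure $w$. It decreases $\pi(w)$ and preserves the \emph{value}
$V(w,x)=H^{\pi(w)}(x)$. Repeated steps thus end in
$(\varepsilon,V(w,x))$. For $k\ge1$, \emph{no step increases the number of
letters $k$}.

The next lemma is the robustness property of~\cite{CS08,KS13}, restated
for our conventions and proven in Section~\ref{app-robust}.

\begin{lemma}\label{lem-robust}
Let $w\in\Sigma_k^*$ be pure and $x>k$. If $w'\sub w$ and $x'\le x$, then
$V(w',x')\le V(w,x)$.
\end{lemma}

\section{Upper Bounds}\label{sec-up}

\subsection{A Length Function Theorem}
A \emph{product} is a set $A_1^*\times\dots\times A_r^*$, where $r\ge0$
and the $A_i$ are finite nonempty alphabets. Its \emph{exponent} is
$\bigoplus_i\omega^{|A_i|-1}$. A \emph{sum} $A$ is a finite disjoint union
of products, ordered like configurations. Let $o(A)$ be the natural sum of
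$\omega^e$ over the exponents $e$ of its products. The \emph{breadth} of
$A$ is the maximum of the number of products, their numbers of factors,
and the alphabet sizes. The \emph{norm} of an element is the length of its
longest word. A sequence is \emph{bad} if no element is above or equal to
an earlier one.

We need the following decomposition from~\cite{SS11}. A word $w$ with
$u_1\cdots u_L\not\sub w$ factors greedily as
\begin{equation}\label{eq-split}
 w=w_0u_1w_1\cdots u_iw_i,\qquad
 \text{where $i<L$ and each $w_l$ omits the letter $u_{l+1}$.}
\end{equation}
The map $w\mapsto(i;w_0,\dots,w_i)$ takes values in a sum of $L$ products,
each with at most $L$ factors over one letter fewer. Factors with an empty
alphabet are dropped. If the image of $w$ is below that of $w'$, then
$w\sub w'$. So this map preserves bad sequences, and it does not increase
norms.

The next lemma is a uniform version of the main theorem of~\cite{SS11},
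proven in Section~\ref{app-length}.

\begin{lemma}\label{lem-length}
For each $\lambda>0$ there is a monotone $g\in\Red{2+\lambda}$ with the
following property. If $A$ has breadth at most $n$ and
$o(A)<\omega^\lambda$, then any bad sequence $x_0,x_1,\dots$ over $A$ in
which $x_i$ has norm at most $n+i$ has length at most
$F_{2+\lambda}(g(n))$.
\end{lemma}

Note that $2+\lambda=\lambda$ for infinite $\lambda$. Below, $n$ is the
size of the instance.

\subsection{Termination}
Let $\alpha$ be the index claimed in Theorem~\ref{th-main}(ii)
or~\ref{th-many}(ii). The configurations form a sum of $|Q|$ products of
exponent below $\alpha$, and the $i$th configuration of a run has norm at
most $i$. By Lemma~\ref{lem-length}, a run of more than $F_\alpha(g(n))$
steps visits a configuration and later one above it. Thanks to losses, the
steps between the two can be repeated forever. It therefore suffices to
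search for a run of that length, and \Term\ is in $\F_\alpha$.

\subsection{Reachability}
We use an induction on the number of channels, modelled on Rackoff's
argument for vector addition systems~\cite{Rac78}. A channel containing
every short word as a subword plays the role of a counter with a large
value.

Let $k=k_1$ and $\lambda=\omega^k$, and call a channel \emph{large} if it
has $k+1$ letters. For a set $J$ of large channels, let $S_J$ be the given
system with the other large channels removed and their operations made
internal. Let $\ell_j$ be the supremum of the distance to $q_f$, over all
$J$ of size $j$ and all configurations of $S_J$ that can reach $q_f$.

\begin{proposition}\label{prop-rackoff}
For a fixed architecture, $\ell_0\le p(n)$ for some $p\in\Red\lambda$.
Moreover there is a monotone $g\in\Red\lambda$, depending only on $k$,
such that $\ell_j\le F_\lambda(g(\max(n,\ell_{j-1})))$ for all $j\ge1$.
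\end{proposition}
\begin{proof}
Take a shortest run $\sigma_t\to\dots\to\sigma_0$ of $S_J$ from some
configuration to $q_f$. Let $\tau_0$ be $q_f$ with empty channels. Obtain
$\tau_{d+1}$ from $\tau_d$ by undoing the transition used in
$\sigma_{d+1}\to\sigma_d$: a read of $a$ puts $a$ back in front, and a
write of $a$ removes the last letter if it is $a$. By induction,
$\tau_d\sub\sigma_d$, $\tau_{d+1}\to\tau_d$, and $\tau_d$ has norm at most
$d$. Hence $\tau_d$ is at distance exactly $d$ from $q_f$. Larger
configurations are no farther from $q_f$, so $\tau_0,\dots,\tau_t$ is bad.

If $J$ is empty, all exponents are below $\omega^{k-1}\cdot c+1$.
Lemma~\ref{lem-length} then bounds $t$ by a function in $\Red\lambda$.

Otherwise let $\ell=\ell_{j-1}$ and $u=(01\cdots k)^\ell$. Suppose that
some channel $i\in J$ of $\tau_d$ has $u$ as a subword. The projection of
$\tau_d$ reaches $q_f$ in $S_{J\setminus\{i\}}$, and so does it within
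$\ell$ steps. The corresponding transitions of $S_J$ read at most $\ell$
letters from channel $i$, and every word of length at most $\ell$ is a
subword of $u$. These transitions can thus be fired from $\tau_d$, and
$d\le\ell$.

Consequently, no large channel of $\tau_{\ell+1},\dots,\tau_t$ has $u$ as
a subword. Apply~\eqref{eq-split} to each large channel. We get a bad
sequence over a sum whose alphabets all have at most $k$ letters, so that
all its exponents are below $\lambda$. Its breadth is elementary in
$\max(n,\ell)$, and the $i$th element has norm at most $\ell+1+i$.
Lemma~\ref{lem-length} bounds $t-\ell$, and the extra $\ell$ can be
absorbed in $g$.
\end{proof}

Let $G=F_\lambda\circ g$, where we may assume $g(y)\ge y$ and $p(n)\ge n$.
With $m$ large channels, $\ell_m\le G^m(p(n))$. By (c) this is at most
$F_\lambda^m(p'(n))$ for some $p'\in\Red\lambda$, which gives the upper
bound of Theorem~\ref{th-main}(i).

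In Theorem~\ref{th-many}(i) there are at most $n$ channels, all large, and
$\ell_0\le n$. Pick $n_0$ such that $g\le F_\lambda$ from $n_0$ on.
Shortest runs then have length at most
$G^n(n)\le F_\lambda^{2n}(n+n_0)\le F_{\lambda+1}(2n+n_0)$, as required.

\section{Hardness of Reachability}\label{sec-reach}

Fix $k\ge1$ and write $F=F_{\omega^k}$. Two observations drive the proof.
First, the number of letters $k$ in a Hardy computation is bounded in
advance, so a machine that can count them may also use $k$ as a separator.
This saves a letter over~\cite{KS13}. Second, the counting may be done by
counters that are themselves simulated on another channel, much as in
Lipton's nested simulation~\cite{Lip76}.

\subsection{Budget Machines}
A \emph{budget machine} is an LCS over $\Sigma_k$ with additional reliable
counters. It can test a counter for zero, and move a token from a nonzero
counter to another one. It \emph{accepts $N$} if it can reach its final
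state when started with $N$ tokens in its first counter and everything
else empty.

\begin{proposition}\label{prop-amp}
From a budget machine $M$ one can construct in polynomial time a budget
machine $M'$ with one more channel such that, for all $N>k$, $M'$ accepts
$N$ if and only if $M$ accepts $F(N)$.
\end{proposition}

We first simulate $M$ using several \emph{queues}, that is, lossy channels
with an emptiness test. We then fit the queues into one channel.

\subsection{Simulation with Queues}
Let $R$ be the Hardy step relation restricted to pairs $(w,x)$ with $w$
pure and $x>k$. Store $w$ in a queue $W$ and $0^x$ in a queue $X$. A
finite automaton computes $R$ by reading $W$ and $X$ until they test
empty, while writing the result to empty queues $W'$ and $X'$. Indeed,
purity and $x>k$ are finite-state conditions, and the factor $(j-1)^{x+1}$
can be written while $X$ is copied to $X'$. The same automaton with inputs
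and outputs exchanged computes $R^{-1}$. In both cases the result is then
moved back to $W$ and $X$, and $W'$ and $X'$ are tested empty.

In the presence of losses, these procedures perform an exact step of $R$
or $R^{-1}$ on a pair below the stored one, and leave a pair below the
exact result.

Following the usual scheme of a weak computation checked by its
inverse~\cite{CS08,Sch10}, let $P_N$ be the following program.
\begin{enumerate}
\item Write $k^{N+1}0$ on $W$ and $0^N$ on $X$.
\item Apply $R$ any number of times, then test that $W$ is empty.
\item Run $M$ until its final state. Use $X$ for its first counter and a
further queue of zeros for each other counter.
\item Move the contents of these further queues to $X$.
\item Apply $R^{-1}$ any number of times.
\item Read $k^{N+1}0$ from $W$ and $0^N$ from $X$, test that all queues
are empty, and accept.
\end{enumerate}

\begin{lemma}\label{lem-queues}
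For $N>k$, $P_N$ accepts if and only if $M$ accepts $F(N)$. In that case
$P_N$ has an accepting run whose queues never hold more than $2N+2$
letters $k$ in total.
\end{lemma}
\begin{proof}
We have $V(k^{N+1}0,N)=F_{\omega^{k-1}\cdot(N+1)}(N)=F(N)$. If $M$ accepts
$F(N)$, run the Hardy computation without losses, simulate $M$, and
retrace the Hardy computation. Each of $W$ and $W'$ then holds at most
$N+1$ letters $k$, and the other queues hold none.

Conversely, consider an accepting run. Let $y_1$ and $y_2$ be the total
numbers of tokens at the start and end of Phase~3, and $y_3$ the length of
$X$ at the start of Phase~5. Then $y_1\ge y_2\ge y_3$. Exact steps of $R$
and $R^{-1}$ preserve the value and yield pure words. By
Lemma~\ref{lem-robust}, losses between them do not increase the value.
Hence $y_1\le F(N)$ by Phase~2, and $F(N)\le y_3$ by Phases~5 and~6. So
Phase~3 starts with $F(N)$ tokens and loses none. It is a run of $M$
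accepting $F(N)$.
\end{proof}

\subsection{Simulation with One Channel}\label{sub-one}
\begin{proof}[Proof of Proposition~\ref{prop-amp}]
The machine $M'$ simulates $P_N$. A budget machine with $N$ tokens can
simulate one with $4N$, by keeping quotients by $4$ in its counters and
remainders in its control. So $M'$ can record $N$, for use in Phases~1
and~6, and still have $3N\ge2N+2$ spare tokens.

The contents $z_1,\dots,z_r$ of the queues are stored on the new channel
as $z_1k\,z_2k\cdots z_rk$. A counter $n_l$ holds the number of letters
$k$ in $z_l$. The machine starts by writing $k^r$. It ends by checking
that all the $n_l$ are zero and reading $k^r$.

Each queue operation is one \emph{rotation}. For $l=1,\dots,r$ in turn,
$M'$ copies letters from the front of the channel to the back, up to and
including the $(n_l+1)$th letter $k$. It counts with an auxiliary counter
and then restores $n_l$. On the segment of the queue concerned, it drops
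the first letter of $z_l$, or appends a letter to $z_l$, or checks that
$z_l$ is empty. It then updates $n_l$. The run supplied by
Lemma~\ref{lem-queues} can be simulated in this way.

Conversely, an accepting run of $M'$ reads exactly as many letters $k$ as
it writes on this channel. Thus no $k$ is lost, and each rotation reads
precisely the letters $k$ written by the previous one. The word it reads
as $z_l$ is therefore a subword of the word written as $z_l$ by the
previous rotation. The run describes an accepting run of $P_N$, and
Lemma~\ref{lem-queues} applies.
\end{proof}

\subsection{Wrapping Up}
Let $L\in\F^m_{\omega^k}$, and take $M$ and $N>k$ from
Lemma~\ref{lem-source}. Turn $M$ into a budget machine $M_0$ without
channels, which takes tokens from a pool and returns them there. Then
$z\in L$ if and only if $M_0$ accepts $F^m(N)$. Applying
Proposition~\ref{prop-amp} $m$ times yields a machine with $m$ channels
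that accepts $N$ if and only if $z\in L$. With $N$ tokens it has finitely
many counter valuations. Placing them in the control gives an LCS, and
completes the proof of Theorem~\ref{th-main}(i).

For Theorem~\ref{th-many}(i), apply Lemma~\ref{lem-source} to a language
in $\F_{\omega^k+1}$. As $F_{\omega^k+1}(N)=F^{N+1}(N)$, the same
construction works with $m=N+1$. It is primitive-recursive in $M$ and $N$.

\section{Hardness of Termination}\label{sec-term}

Proposition~\ref{prop-rackoff} shows that the previous method cannot reach
$\F_{\beta+1}$. For termination, however, finitely many errors do no harm,
provided that no erroneous run can last forever. We exploit this with an
encoding of additional symbols that is \emph{eventually} reliable in every
infinite run, and that needs no additional letter.

\subsection{Frames}
Consider a channel over $\Sigma_k$ with $k\ge1$. We encode words over the
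\emph{plain symbols} $0,\dots,k-1$ and a finite set $\Gamma$ of
\emph{markers}. The markers are $k$, two brackets $\langle$ and $\rangle$,
and some \emph{end markers}, one of which is $\fin$. A \emph{cell}
$u\gamma$ is a word $u$ of plain symbols, its \emph{body}, followed by a
marker. A \emph{frame} is a sequence of cells in which the last cell, and
no other, has an end marker.

Let $D=4|\Gamma|+1$, and fix a bijection
$\mu\colon\{1,2\}\times\Gamma\times\{0,1\}\to\{1,\dots,D-1\}$. Each cell
has two encodings, of \emph{parity} $\rho=0$ and $\rho=1$:
\begin{gather*}
 [u\gamma]_0=0u0\;k\;\eta(\gamma,0),\qquad
 [u\gamma]_1=0\;ku^+k\;\eta(\gamma,1),\\
 \eta(\gamma,\rho)=0^{\mu(1,\gamma,\rho)}\;k^{D-\mu(1,\gamma,\rho)}\;
 0^{\mu(2,\gamma,\rho)}\;k^{D-\mu(2,\gamma,\rho)}.
\end{gather*}
Here $u^+$ is $u$ with $1$ added to each letter. A frame is encoded cell
by cell, in a single parity. Deleting any symbol but the end marker from a
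frame turns its encoding into a subword, so it can be done by losses.

The spacing above divides an encoded cell into six \emph{blocks}. The odd
blocks begin and end with $0$ and contain no $k$. The even blocks begin
and end with $k$ and contain no $0$.

\begin{lemma}[Stabilisation]\label{lem-stab}
Suppose that, along a suffix of an infinite run, the word read from the
channel and the word written to it are both infinite sequences of encoded
cells. Suppose also that the number of cells written never exceeds the
number read by more than a constant. Then there is an integer $s$ such
that, for all large $t$, the letters of the $t$th cell read come from the
$(t-s)$th cell written. These two cells have the same marker and parity,
and the body read is a subword of the body written.
\end{lemma}
\begin{proof}
All but finitely many of the letters read were written during the suffix,
in the same order. For large $t$, let $f(t)$ be the index of the written
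block that supplies the first letter of the $t$th block read. Consecutive
blocks begin with different letters of $\{0,k\}$, and no block contains
both. So $f(t+1)>f(t)$, and $f(t)-t$ is even. Letters are written before
they are read, so the hypothesis bounds $f(t)-t$ from above. Hence
$f(t)-t$ is eventually an even constant $d$.

From then on, the last letter of block $t$ comes from block $t+d$ or
$t+d+1$. It equals the first letter of block $t$, so it does not occur in
block $t+d+1$. Thus the whole of block $t$ comes from block $t+d$.

Group the blocks of a cell into three pairs, numbered $0,1,2$. Suppose
that a pair $0^ak^{D-a}$ comes from a pair $0^bk^{D-b}$. Then $a\le b$ and
$D-a\le D-b$, so $a=b$. If $d/2\equiv1\pmod3$, each pair numbered $1$
comes from one numbered $2$. If $d/2\equiv2\pmod3$, each pair numbered $2$
comes from one numbered $1$. Both contradict the injectivity of $\mu$. So
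$6$ divides $d$, and each cell comes from a single cell. By injectivity
again, the two have the same marker and parity. The claim on bodies
follows from $0u0\sub0u'0$ or $ku^+k\sub ku'^+k$.
\end{proof}

\subsection{The System}
Fix an architecture with $k_1\ge1$, a Minsky machine $M$, and a number
$N$. We build an LCS $S$, in time polynomial in $c$, $N$ and the size of
$M$, with the following properties.

\begin{proposition}\label{prop-term}
If $M$ accepts within $F_{\beta+1}(N)/2$ steps, then $S$ has an infinite
run. If $S$ has an infinite run, then $M$ accepts.
\end{proposition}

Every channel with $k_i\ge1$ is meant to hold a frame. A \emph{pass} is a
run of a finite transducer that reads a frame in one parity and writes a
frame in the other. To \emph{apply a rule} is to perform a \emph{work
pass}, from parity $0$ to parity $1$, that rewrites the frame as the rule
says. It is followed by a \emph{copy pass}, which returns the frame
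unchanged to parity $0$. The alternation of parities is reminiscent of
Dijkstra's self-stabilising rings~\cite{Dij74}.

\subsubsection{Rules}
Let the \emph{unit} $\Box$ be the plain word $0^{2D}$. Below, $u$ and $v$
range over $\Sigma_{k_i}^*$ for the channel $i$ concerned, and $a,b\ge0$
are chosen nondeterministically. On channel~$1$ the rules are
\begin{align}
 u\gap{b}jv\fin&\;\to\;uj\gap{b}v\fin&&(j\ge1),\tag{R1}\\
 \gap{b}0v\fin&\;\to\;\gap{b+2}v\fin,\tag{R2}\\
 u1\gap{a+b}0v\fin&\;\to\;u\gap{2b}0^a1v\fin,\tag{R3}\\
 uj\gap{a+b}0v\fin&\;\to\;u(j-1)^a\gap{2b}0jv\fin&&(j\ge2),\tag{R4}\\
 \gap{a+b}\fin&\;\to\;\gap{2b}\fin,\tag{R5}\\
 \gap{a+b}\fin&\;\to\;k_1^a\gap{2b}0\fin.\tag{R6}
\end{align}
The transducers have two kinds of loops. \emph{Copy loops} copy symbols.
\emph{Unit loops} read one $\Box$ per iteration and write a fixed word.
For example, (R4) has one unit loop writing $j-1$ and another writing
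$\Box\Box$.

A \emph{tap} is an application of (R5) in which each of the first $a$
units triggers the writing of a fixed word on another channel. On a
channel $i\ge2$ with $k_i\ge1$ the rules are
\begin{align}
 0v\fin&\;\to\;v\fin,\tag{R7}\\
 u10v\fin&\;\to\;u0^a1v\fin,\tag{R8}\\
 uj0v\fin&\;\to\;u(j-1)^a0jv\fin&&(j\ge2).\tag{R9}
\end{align}
In (R8) and (R9), the $a$ new symbols are written by one tap in the middle
of the work pass.

\subsubsection{Moves}
The control holds a counter $d$, initially $N+1$. The system first writes
$\gap{2(N+1)}\fin$ in parity $0$ on channel~$1$. It then performs any
sequence of \emph{moves}. A move of \emph{level}~$1$ applies one of
(R1)--(R4). A move of level $i$, for $2\le i\le c+1$, is one of the
following.
\begin{itemize}
\item If $i\le c$ and $k_i\ge1$, apply (R8) or (R9) to channel $i$.
\item \emph{Decrement} level $i$, then \emph{refill} channel $i-1$.
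\end{itemize}
To decrement level $i\le c$, apply (R7) to channel $i$ if $k_i\ge1$, and
read one $0$ from it if $k_i=0$. To decrement level $c+1$, decrease $d$,
which must be positive. To refill channel~$1$, apply (R6). To refill a
channel $l\ge2$, use a tap to append the frame $k_l^a0\fin$ in parity $0$
if $k_l\ge1$, and the word $0^a$ if $k_l=0$.

\subsubsection{The Final Phase}
We use the restart technique of Mayr~\cite{May03}. Let $M^\infty$ be a
budget machine without channels that simulates $M$ from a pool of tokens.
At each simulated step it also moves a token from the pool to a clock.
When $M$ accepts, it returns all tokens to the pool, checks this by zero
tests, and restarts $M$.

If $M$ accepts in $T$ steps, then $M^\infty$ can run forever with $2T$ or
more tokens. Conversely, the clock forces any infinite run of $M^\infty$,
from any configuration, to restart infinitely often. Between two restarts
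lies an accepting run of $M$.

A configuration of $M^\infty$ is represented on channel~$1$ by a frame
$0^{n_1}k_1\cdots0^{n_{r-1}}k_1\,0^{n_r}\fin_q$, with one end marker
$\fin_q$ for each state $q$. Between two moves, $S$ may enter its
\emph{final phase}. It applies a rule (R10) that turns $\gap{b}\fin$ into
the initial configuration of $M^\infty$ with $b$ tokens. From then on it
repeatedly applies any rule performing one instruction of $M^\infty$ on
the frame. These instruction rules need only copy loops.

\subsection{Existence of an Infinite Run}
We prove the first half of Proposition~\ref{prop-term}. Let
$\beta_i=\omega^{k_1}+\dots+\omega^{k_i}$, with $\beta_0=0$. We choose the
moves and losses so that, between moves, there are pure words
$w_i\in\Sigma_{k_i}^*$ and a number $x$ such that:
\begin{itemize}
\item channel $1$ holds $u\gap{2(x+1)}v\fin$, where $uv=w_1$ and $u$ has
no $0$;
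\item a channel $i\ge2$ is empty if $w_i=\varepsilon$, and otherwise holds
the frame $w_i\fin$ if $k_i\ge1$ and the word $w_i$ if $k_i=0$.
\end{itemize}
All frames are in parity $0$. Associate with this situation the ordinal
\[
 \xi=\omega^\beta\cdot d+\omega^{\beta_{c-1}}\cdot\pi(w_c)+\dots+
 \omega^{\beta_0}\cdot\pi(w_1).
\]
Since $\omega^{\beta_{i-1}}\cdot\pi(w_i)<\omega^{\beta_i}$, no term is
absorbed. Initially $x=N$ and $\xi=\omega^\beta\cdot(N+1)$, so that
$H^\xi(x)=F_{\beta+1}(N)$.

Suppose $\xi>0$. Let $i$ be least with $w_i\ne\varepsilon$, or $i=c+1$ if
there is none. In the rules that involve $a$ we take $a=b=x+1$, which
preserves the number of units. We delete by losses any symbol that
Lemma~\ref{lem-code}(iii) asks to delete, and any frame $\fin$ left alone
on a channel other than the first.
\begin{itemize}
\item If $i=1$, use (R1) to bring the brackets to the first $0$. Then one
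of (R2)--(R4) performs a Hardy step on $(w_1,x)$. This turns $(\xi,x)$
into $(\xi',x+1)$ if $\xi=\xi'+1$, and into $(\xi(x),x)$ otherwise.
\item If $2\le i\le c$ and $w_i$ does not begin with $0$, then (R8) or
(R9) replaces $w_i$ by $w_i[x]$. The last term of $\xi$ is
$\omega^{\beta_{i-1}+e}$ with $0<e<\omega^{k_i}$, and $e$ absorbs no term
of $\beta_{i-1}$. So $\xi$ becomes $\xi(x)$.
\item Otherwise the last term of $\xi$ is $\omega^{\beta_{i-1}}$, and a
decrement removes it. With $k=k_{i-1}$, the refill sets $w_{i-1}$ to
$k^{x+1}0$ if $k\ge1$, and to $0^{x+1}$ if $k=0$. In both cases
$\pi(w_{i-1})=(\omega^{\omega^k})(x)$, so $\xi$ again becomes $\xi(x)$.
\end{itemize}
Each case decreases $\xi$ and preserves $H^\xi(x)$. We thus reach $\xi=0$
with $x=F_{\beta+1}(N)$. The final phase then starts with $2(x+1)$ tokens,
which suffices for $M^\infty$ to run forever.

\subsection{Analysis of Infinite Runs}
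We turn to the second half of Proposition~\ref{prop-term}. Here nothing is
assumed about the contents of the channels.

Call a pass \emph{conservative} unless it is the work pass of (R6) or
(R10). A conservative pass writes as many markers as it reads, and the two
counts differ by at most a constant while it runs.

\begin{lemma}\label{lem-finite}
Every pass is finite.
\end{lemma}
\begin{proof}
Consider first a pass on channel~$1$. Copying a plain symbol in a work
pass replaces a letter by a greater one, which lowers the sum of $k_1-j$
over the letters $j$ of the channel. In a copy pass it lowers the sum of
the letters. An iteration of a unit loop reads $2D$ zeros from channel~$1$
and writes fewer there, because in parity $1$ a plain symbol contributes
no $0$ and a marker at most $2D-1$. Losses increase none of these three
quantities. Hence a pass that reads finitely many markers is finite.

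A pass that reads infinitely many markers is conservative, as the work
passes of (R6) and (R10) read only three. It writes cells in one parity
and reads cells in the other, which contradicts Lemma~\ref{lem-stab}.

In particular taps are finite. A pass on another channel contains at most
one tap and otherwise only copy loops, so the same argument applies to it.
\end{proof}

\begin{lemma}\label{lem-thread}
Suppose that, from some point on, the operations on a channel form an
infinite sequence of conservative passes. Then there is an infinite
subsequence of work passes, each of which reads the frame written by the
previous one, up to deletion of plain symbols.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-stab}. End markers delimit the frames both in the
word read and in the word written. So there is an $s$ such that, for all
large $t$, pass $t+s$ reads the frame written by pass $t$, in the same
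parity and up to deletion of plain symbols. We have $s\ge0$ because
letters are written before they are read, and $s\ne0$ because a pass
changes the parity. By parity, the passes $t,t+s,t+2s,\dots$ are
alternately work passes and copy passes. The latter do not alter the
frame.
\end{proof}

Consider an infinite run of $S$, and suppose that it never enters the
final phase. By Lemma~\ref{lem-finite} it contains infinitely many moves.
Let $i$ be the highest level with infinitely many moves; then $i\le c$. A
move of level $l$ touches only channels of index at most $l$. Eventually,
therefore, channel $i$ is touched only by moves of level $i$.

If $k_i=0$, these moves read from channel $i$ and never write to it, which
is impossible. Otherwise each applies one of (R1)--(R4) if $i=1$, or one
of (R7)--(R9) if $i\ge2$, and Lemma~\ref{lem-thread} applies. On
channel~$1$, rank a frame $u\langle\cdots\rangle v\fin$ by the pair
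$(\pi(uv),|v|)$, ordered lexicographically. On the other channels, rank a
frame $w\fin$ by $\pi(w)$. By Lemma~\ref{lem-code}(i) and~(ii), deleting
plain symbols does not increase the rank, and each of these rules
decreases it. This gives an infinite descending sequence, a contradiction.

So the run enters the final phase, and Lemmas~\ref{lem-finite}
and~\ref{lem-thread} apply to channel~$1$. They yield an infinite sequence
of steps of $M^\infty$, between which tokens may be lost. The number of
tokens never increases, so eventually none is lost. Hence $M^\infty$ has
an infinite run, and $M$ accepts. This proves
Proposition~\ref{prop-term}.

\subsection{Wrapping Up}
Lemma~\ref{lem-source} and Proposition~\ref{prop-term} reduce the
complement of any language in $\F_{\beta+1}$ to \Term. As the class is
closed under complement, this proves Theorem~\ref{th-main}(ii).

For Theorem~\ref{th-many}(ii), take $M$ and $N$ from
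Lemma~\ref{lem-source} with $\alpha=\beta+\omega^{k+1}$. Add $N+1$
channels over $k+1$ letters. The resulting architecture has ordinal
$\beta'=\alpha(N)$, and $F_\alpha(N)=F_{\beta'}(N)\le F_{\beta'+1}(N)$.
Proposition~\ref{prop-term} applies again.

\section{A Short Catalogue}\label{sec-cat}

\subsection{One Problem per Level}
\begin{corollary}
For each $\omega\le\alpha<\omega^\omega$, one of the problems of
Theorems~\ref{th-main} and~\ref{th-many} is $\F_\alpha$-complete.
\end{corollary}
\begin{proof}
For $\alpha=\omega$, take \Reach\ with one binary channel. A successor
$\alpha>\omega$ is $\beta+1$ for an architecture with $k_1\ge1$. A limit
$\alpha>\omega$ is $\beta+\omega^{k+1}$ with $\beta$ and $k$ as in
Theorem~\ref{th-many}(ii).
\end{proof}

Binary alphabets already give the following picture.
\[
\begin{array}{l|ccc}
 &\text{one channel}&\text{$c$ channels}&\text{any number}\\\hline
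 \text{\Reach}&\F_\omega&\F^c_\omega&\F_{\omega+1}\\
 \text{\Term}&\F_{\omega+1}&\F_{\omega\cdot c+1}&\F_{\omega^2}
\end{array}
\]
By~\eqref{eq-strict}, each further channel of maximal alphabet size makes
\Reach\ strictly harder. Also, \Term\ is strictly harder than \Reach\ on
every architecture with $k_1\ge1$.

\subsection{Embedding Problems}
\leavevmode

\noindent\textsf{Rational Embedding Problem} (\textsf{RatEP})
\begin{description}
\item[instance] A rational relation
$R\subseteq\Sigma_k^*\times\Sigma_k^*$.
\item[question] Is there a pair $(u,v)\in R$ with $u\sub v$?
\item[comment] For $k\ge3$, the bounds in~\cite{KS13} are
$\F_{\omega^{k-1}}$ and $\F_{\omega^k+1}$.
\end{description}

\begin{corollary}
For fixed $k\ge1$, \textsf{RatEP} is $\F_{\omega^k}$-complete.
\end{corollary}
\begin{proof}
View a transducer for $R$ as the control graph of a one-channel LCS, whose
paths read $u$ and write $v$.

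For hardness, take the LCS of Section~\ref{sec-reach} with $m=1$. An
accepting run gives $u\sub v$. Conversely, along any accepting path, $u$
and $v$ have equally many letters $k$, so an embedding matches these in
order. As in Section~\ref{sub-one}, what each rotation reads then embeds
into what the previous one wrote. The path is therefore a run.

For membership, fix an accepting path and an embedding of $u$ into $v$.
Each read is matched with an earlier or a later write. If two consecutive
reads differ in this respect, then the first matched pair lies entirely
before the second. Cut the path between them; no matched pair straddles
the cut. Each resulting piece is a run from an empty channel, either of
the LCS or, read backwards, of the LCS with reversed transitions.
Conversely, any concatenation of such pieces satisfies $u\sub v$. So
$2|Q|^2$ queries to one-channel \Reach\ decide the instance, and
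$\F_{\omega^k}$ is closed under Turing reductions in $\Red{\omega^k}$
\cite[Theorem~4.8]{S16}.
\end{proof}

\section{Concluding Remarks}
Together with the finite levels treated in~\cite{S19}, our results provide
a natural complete problem for every $\F_\alpha$ with
$3\le\alpha<\omega^\omega$.

Schmitz~\cite{S16} observed that the complexity of such problems tends to
mirror the maximal order type of the underlying well-quasi-order. For LCS
that order type is $\omega^\beta\cdot|Q|$. It predicts the complexity of
\Term\ exactly, but overestimates that of \Reach, because shortest runs
avoid channels rich in subwords except near their end.

We leave open the classes $\F^m_\alpha$ with $m\ge2$ when $\alpha$ is not
of the form $\omega^k$, as well as the intermediate levels above
$\omega^\omega$. For the latter, channel systems with a fixed number of
priorities seem a reasonable place to look.

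\appendix
\section{Subrecursive Hierarchies}\label{app}

\subsection{Proof of Lemma~\ref{lem-length}}\label{app-length}
We follow the residual method of~\cite{SS11}. Let $h(y)=y^2+y$. Suppose
that $A$ has breadth at most $y\ge1$. Consider a bad sequence over $A$
whose first element $(u_1,\dots,u_r)$ has norm at most $y$ and lies in the
product $P$.

Every later element of $P$ has some component $l$ of which $u_l$ is not a
subword. Choose the least such $l$ and apply~\eqref{eq-split} to that
component. This replaces $P$ by at most $y^2$ products, each with at most
$2y$ factors and with a smaller exponent than $P$. We obtain a sum $A'$ of
breadth at most $h(y)$ with $o(A')<o(A)$. The rest of the sequence maps to
a bad sequence over $A'$, with no increase in norms.

Put $n'=n+\|\lambda\|+1$, and note that $\|o(A)\|$ is at most the breadth
of $A$. Since $n+i\le h^i(n')$, a bad sequence of length $\ell$ yields
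ordinals $\omega^\lambda>\alpha_0>\dots>\alpha_\ell$ with
$\|\alpha_i\|\le h^i(n')$.

Let $F_{h,\lambda}$ be defined like $F_\lambda$, with $h$ in place of
$F_0$. We invoke two published bounds.
\begin{itemize}
\item As $n'\ge\|\omega^\lambda\|$, such a descending sequence has at most
$h_{\omega^\lambda}(n')$ elements, where $h_{\omega^\lambda}$ is the
Cicho\'n function \cite[Theorem~3.3]{S14}. This is at most
$F_{h,\lambda}(n')$ \cite[Sections~A.1 and~A.7]{S16}.
\item As $h\le F_2$, we have $F_{h,\lambda}\le F_{2+\lambda}\circ F_\gamma$
for some $\gamma<2+\lambda$ \cite[Lemma~A.5]{S16}.
\end{itemize}
So $g(n)=F_\gamma(n+\|\lambda\|+1)$ is as required.\qed

\subsection{Proof of Lemma~\ref{lem-robust}}\label{app-robust}
On monotone functions $f$ with $f(y)>y$, define the operators
\[
 (T_1f)(y)=f^{y+1}(y),\qquad (T_{j+1}f)(y)=(T_j^{y+1}f)(y).
\]
By induction on $j$, $T_j$ preserves this class of functions,
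$T_jf\ge T_1f\ge f$, and $f\le g$ on $[y,\infty)$ implies $T_jf\le T_jg$
there. For a word $q=j_1\cdots j_r$ of nonzero letters, let
$T_q=T_{j_r}\circ\dots\circ T_{j_1}$. Then
\begin{equation}\label{eq-T}
 q'\sub q\text{ and }f\le g\text{ on }[y,\infty)\quad\text{imply}\quad
 T_{q'}f\le T_qg\text{ on }[y,\infty).
\end{equation}

Let $a<\omega^\omega$. If $\omega^{j-1}$ absorbs no term of $a$, then
$F_{a+\omega^{j-1}}=T_jF_a$ by definition. In general, dropping the
absorbed terms from $a$ can only decrease $F_a$. Hence
\begin{equation}\label{eq-FT}
 F_{a+e(q)}\le T_qF_a,\quad
 \text{with equality if no term is absorbed.}
\end{equation}
If $q$ is non-increasing, then $F_{a+e(q)}=T_qF_{a'}$ for a truncation
$a'$ of $a$. Since $(T_jf)(y)\ge f(f(y))>f(y)$ for $y\ge1$, it follows
that
\begin{equation}\label{eq-grow}
 F_{a+e(q)}(y)\ge y+|q|\qquad\text{for $y\ge1$.}
\end{equation}

Now write $w=p_10\cdots p_t0$, where the $p_i$ are non-increasing words of
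nonzero letters. Let $e_i=e(p_1\cdots p_i)$, $x_0=x$, and
$x_i=F_{e_i}(x_{i-1})$. Then $V(w,x)=x_t$ by (a), and
$x_i>k+|p_1\cdots p_i|$ by~\eqref{eq-grow}.

Fix an embedding of $w'$ into $w$. Let $e_i'$ be the value of $e$ on the
letters of $p_1\cdots p_i$ that survive in $w'$. Then $V(w',x')$ is
obtained from $x'$ by applying in turn the $F_{e_i'}$ for which the $i$th
zero survives. By monotonicity, it suffices to show
$F_{e_i'}(x_{i-1})\le F_{e_i}(x_{i-1})$ for each $i$.

Write $p_i=rq$, where $r$ is the first letter of $p_i$, or is empty if
$p_i$ is. Let $b=e(p_1\cdots p_{i-1}r)$. Let $a$ be the value of $e$ on
the surviving letters of $p_1\cdots p_{i-1}r$, and let $q'$ be the
surviving part of $q$. Then $a\le b$ and $\|a\|\le x_{i-1}$, so
$F_a\le F_b$ on $[x_{i-1},\infty)$ by (b). As $p_i$ is non-increasing, no
term is absorbed in $b+e(q)=e_i$. By~\eqref{eq-T} and~\eqref{eq-FT},
\[
 F_{e_i'}\le T_{q'}F_a\le T_qF_b=F_{e_i}\qquad
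 \text{on $[x_{i-1},\infty)$,}
\]
which concludes the proof.\qed

\end{document}
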